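\documentclass[]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The weighted Saitoh conjecture on hyperconvex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish the weighted Saitoh inequality on hyperconvex Stein manifolds of any dimension, for an arbitrary measurable gain, and we characterize the case of equality. As an application, we show that on a smooth strongly pseudoconvex domain, equality in the Saitoh inequality or in the multidimensional Suita inequality holds exactly when the pointed domain is biholomorphic to a balanced one.
\end{abstract}

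\maketitle

\section{Introduction}

Let $D$ be a planar region bounded by finitely many analytic Jordan curves. Fix $z_0\in D$, and write $G_D(\cdot,z_0)<0$ for the Green function and $\partial/\partial\nu$ for the outer normal derivative. The conjugate Hardy kernel $\hat K(z_0)$ is the reciprocal of the minimum of
$$\frac1{2\pi}\int_{\partial D}|f|^2\left(\frac{\partial G_D(\cdot,z_0)}{\partial\nu}\right)^{-1}|dz|$$
over all $f$ in the Hardy space with $f(z_0)=1$. It is related to the Bergman kernel $B(z_0)$ and the logarithmic capacity $c_\beta(z_0)$ by
\begin{equation}\label{eq:chain}
c_\beta(z_0)^2\le\pi B(z_0)\le\hat K(z_0),
\end{equation}
and both inequalities are strict unless $D$ is simply connected. The first is Suita's conjecture, proved by B\l ocki \cite{Blo13} and, with the case of equality, by Guan--Zhou \cite{GZ}. The second is Saitoh's conjecture \cite{Sai}, proved by Guan \cite{Guan}.

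Guan--Yuan \cite{GY1} added weights. Their function $\psi$ is subharmonic, has Lelong number $p_0>0$ at $z_0$, is $C^1$ near $\partial D$, and satisfies $\psi=0$ and $\partial\psi/\partial\nu>0$ on $\partial D$. Their function $\varphi$ is continuous at the points of $\partial D$, and $\varphi+2\psi$ is subharmonic with Lelong number at least $2$ at $z_0$. Let $K_{\varphi,\psi}$ be the kernel for the boundary weight $e^{-\varphi}(\partial\psi/\partial\nu)^{-1}$. Let $B_\rho$ be the Bergman kernel for $\rho=e^{-\varphi}c(-2\psi)$, where the gain $c$ is positive and $c(t)e^{-t}$ is integrable. For a harmonic function $u$, let $\chi_u$ be the character of a multivalued holomorphic function of modulus $e^u$, and define $\chi_{z_0}$ in the same way from $G_D(\cdot,z_0)$.

\begin{Theorem}[\cite{GY1}]\label{thm:GY}
Suppose that $B_\rho(z_0)>0$, and in addition that

$(i)$ $c(t)e^{-t}$ is decreasing and $c(0+)=1$;

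$(ii)$ $\rho$ is locally bounded away from zero off a discrete subset of $\{\psi=-\infty\}$;

$(iii)$ either $(\psi-p_0G_D(\cdot,z_0))(z_0)>-\infty$, or $\varphi+2a\psi$ is subharmonic near $z_0$ for some $a\in[0,1)$.

\noindent Then $K_{\varphi,\psi}(z_0)\ge\left(\int_0^{\infty}c(t)e^{-t}dt\right)\pi B_\rho(z_0)$. Equality is equivalent to
\begin{equation}\label{eq:GY}
\varphi+2\psi=2G_D(\cdot,z_0)+2u,\qquad\psi=p_0G_D(\cdot,z_0),\qquad\chi_{z_0}=\chi_{-u}
\end{equation}
for some harmonic function $u$ on $D$.
\end{Theorem}

Later versions treat products of planar regions \cite{GY2}, finitely many points \cite{GY3}, and fibrations over planar regions and their products \cite{GLY}. In \cite{GY4}, Guan--Yuan defined the conjugate Hardy norm on complex manifolds. In that setting the inequality follows from the concavity of minimal $L^2$ integrals, under conditions like $(i)$ and $(ii)$. They also proved a monotonicity property of $\hat K$ along the Green sublevel sets of a planar region. In these works, equality is decided by means of one-dimensional results.

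Here we remove $(i)$--$(iii)$ and the regularity of the boundary, and we decide the case of equality in every dimension.

\subsection{Main result}\label{sec:main}

Let $D$ be a connected Stein manifold of dimension $n\ge1$, and let $z_0\in D$. Plurisubharmonic functions are understood to be $\not\equiv-\infty$. We consider the following data:
\begin{itemize}
\item a plurisubharmonic function $\psi<0$ with $\psi(z_0)=-\infty$ and $\{\psi<-t\}\Subset D$ for all $t>0$;
\item a measurable function $\varphi$ such that $\varphi+2\psi$ is plurisubharmonic and $e^{-\varphi-2\psi}$ is not integrable on any neighborhood of $z_0$;
\item a positive Borel function $c$ on $(0,\infty)$ with $\int_0^\infty c(t)e^{-t}dt<\infty$.
\end{itemize}

For $(n,0)$-forms we write $f\bar g:=2^{-n}i^{n^2}f\wedge\bar g$ and $|f|^2:=f\bar f$. The number $f(z_0)$ is the coefficient of $f$ in a fixed chart. On domains in $\mathbb C^n$, a function $f$ is identified with $f\,dz_1\wedge\dots\wedge dz_n$. Put $\rho:=e^{-\varphi}c(-2\psi)$ and, following \cite{GY4},
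$$\|f\|_\partial^2:=\liminf_{\epsilon\to0+}\frac1{2\pi\epsilon}\int_{\{\psi>-\epsilon\}}|f|^2e^{-\varphi}.$$
The two kernels are defined by
$$\frac1{K_{\varphi,\psi}(z_0)}:=\inf\|f\|_\partial^2,\qquad\frac1{B_\rho(z_0)}:=\inf\int_D|f|^2\rho,$$
where $f$ runs over the holomorphic $n$-forms on $D$ with $f(z_0)=1$. Plurisubharmonic functions belong to $W^{1,1}_{loc}$, and identities involving their derivatives are meant almost everywhere.

\begin{Theorem}\label{thm:main}
If $B_\rho(z_0)>0$, then
\begin{equation}\label{eq:main}
K_{\varphi,\psi}(z_0)\ge\left(\int_0^{\infty}c(t)e^{-t}dt\right)\pi B_\rho(z_0).
\end{equation}
Suppose also that $\varphi$ is locally bounded outside some compact subset of $D$. Then \eqref{eq:main} is an equality if and only if both of the following conditions are satisfied:

$(1)$ $\varphi$ and $\psi$ are locally bounded on $D\setminus\{z_0\}$;

$(2)$ there is a holomorphic $(n-1)$-form $U$ on $D$ such that
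$$dU=\partial(\varphi+2\psi)\wedge U,$$
and such that $F:=2\partial\psi\wedge U$ is holomorphic with $F(z_0)\ne0$.
\end{Theorem}

In particular, whether equality holds does not depend on $c$. When it holds, the proof shows that $F/F(z_0)$ is extremal for both kernels.

\begin{Remark}\label{rem:hardy}
Let $D\Subset\mathbb C^n$ have $C^2$ boundary, let $\psi$ be $C^1$ up to the boundary near $\partial D$ with $\partial\psi/\partial\nu>0$, and let $\varphi$ be continuous at the points of $\partial D$. Then $\{\psi>-\epsilon\}$ is a collar of width $(1+o(1))\epsilon(\partial\psi/\partial\nu)^{-1}$. By the classical theory of means over parallel hypersurfaces (see \cite{Ste}, and \cite{GY1,GY4} for $n=1$), $\|f\|_\partial$ is finite exactly on the Hardy space, and there
$$\|f\|_\partial^2=\frac1{2\pi}\int_{\partial D}|f|^2e^{-\varphi}\left(\frac{\partial\psi}{\partial\nu}\right)^{-1}dS.$$
Thus $K_{\varphi,\psi}$ extends the kernel of Theorem \ref{thm:GY}.
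\end{Remark}

In dimension one, the equations in $(2)$ can be solved explicitly.

\begin{Corollary}\label{cor:one}
Let $D$ be an open Riemann surface, possibly of infinite genus or connectivity. Under the hypotheses of Theorem \ref{thm:main}, equality holds in \eqref{eq:main} if and only if \eqref{eq:GY} holds for some $p_0>0$ and some harmonic function $u$. In particular, Theorem \ref{thm:GY} is true without $(i)$, $(ii)$ and $(iii)$.
\end{Corollary}

\subsection{Applications: the Saitoh and Suita inequalities in $\mathbb C^n$}

Let $D\subset\mathbb C^n$ be a bounded hyperconvex domain. Its pluricomplex Green function $G=G_D(\cdot,z_0)$ is a negative plurisubharmonic exhaustion with $G=\log|z-z_0|+O(1)$ (see \cite{Dem}). Put $\hat K(z_0):=K_{0,nG}(z_0)$, and let $V_0$ be the volume of the Azukawa indicatrix
$$\Big\{X\in\mathbb C^n:\limsup_{\zeta\to0}\big(G(z_0+\zeta X)-\log|\zeta|\big)<0\Big\}.$$
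B\l ocki--Zwonek \cite{BZ} proved the multidimensional Suita inequality $B(z_0)\ge1/V_0$. Together with Theorem \ref{thm:main}, it gives the analogue of \eqref{eq:chain}:
$$\pi/V_0\le\pi B(z_0)\le\hat K(z_0).$$
They conjectured that a convex domain satisfies $B(z_0)=1/V_0$ only if it is biholomorphic to a balanced domain, with $z_0$ sent to the origin. This was recently proved by Wang \cite{Wang}. The next theorem needs no convexity.

\begin{Theorem}\label{thm:app}
Let $D\subset\mathbb C^n$, $n\ge2$, be a bounded hyperconvex domain. The following statements are equivalent:

$(1)$ $\hat K(z_0)=\pi B(z_0)$;

$(2)$ $B(z_0)=1/V_0$;

$(3)$ some holomorphic vector field $U=\sum U_j\partial/\partial z_j\not\equiv0$ on $D$ satisfies $\dv U=2n\,UG$, where $\dv U=\sum\partial U_j/\partial z_j$.

\noindent If $D$ is strongly pseudoconvex with $C^\infty$ boundary, or if the Bergman kernel $B(\cdot,\overline{z_0})$ has no zeros, they are also equivalent to

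$(4)$ there is a biholomorphism of $D$ onto a balanced domain sending $z_0$ to $0$.
\end{Theorem}

\begin{Remark}\label{rem:example}
Strong pseudoconvexity cannot be replaced by pseudoconvexity. For every $n\ge2$, statements $(1)$--$(3)$ hold on some bounded pseudoconvex domain with real-analytic boundary which is not simply connected. Hartogs domains satisfying $(2)$ were constructed earlier by Xu--Zhou \cite{XZ}, and the example in Section \ref{sec:app} is of this type. We do not classify the weakly pseudoconvex extremal domains up to biholomorphism.
\end{Remark}

The inequality \eqref{eq:main} comes from an $L^2$ lemma of Guan--Zhou type and a minimax argument. The form $U$ comes from a case of equality in H\"ormander's estimate. Berndtsson \cite{Ber} obtained holomorphic vector fields in this way on compact manifolds. Wang \cite{Wang} used the Morrey--Kohn--H\"ormander inequality and a limit argument to construct a vector field near the pole of a locally Lipschitz Green function. Proposition \ref{prop:U} is a global counterpart for singular weights, and the linearization at the end of the proof of Theorem \ref{thm:app} is as in \cite{Wang}. The vector field $U/F$ is in general only meromorphic, and the main point in Theorem \ref{thm:app} is that strong pseudoconvexity excludes its poles.

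\section{Preparations}

We work with the data of Section \ref{sec:main} and set
$$\Psi:=2\psi,\quad\Phi:=\varphi+2\psi,\quad D_t:=\{\Psi<-t\},\quad a(t):=c(t)e^{-t}.$$
For a Borel set $E\subset(0,\infty)$, with Lebesgue measure $|E|$, let
$$\mu_f(E):=\int_{\{-\Psi\in E\}}|f|^2e^{-\Phi}.$$
Then $\int_D|f|^2\rho=\int_0^\infty a\,d\mu_f$, and
\begin{equation}\label{eq:N}
N:=\frac\pi{K_{\varphi,\psi}(z_0)}=\inf_{f(z_0)=1}\ \liminf_{\epsilon\to0+}\frac{\mu_f((0,\epsilon))}\epsilon.
\end{equation}
For an interval $I=(t_1,t_2)$, let $\theta_I$ be the continuous function which is $1$ on $[-\infty,-t_2]$, is $0$ on $[-t_1,\infty)$, and is affine in between. We shall often use that $K_D^{-1}$ is generated by its global holomorphic sections (Cartan's Theorem A).

\subsection{An optimal estimate for the Hardy norm}

The following lemma, which goes back to the method of \cite{GZ}, is contained in \cite[Lemma 2.1]{GM}. To obtain it, take there $T=0$ and $c(t)=b(t)e^t$, and use $v(t)\ge\max\{t,-t_2\}$.

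\begin{Lemma}[\cite{GM}]\label{lem:GM}
Let $w$ be plurisubharmonic on $D$, and let $I=(t_1,t_2)\Subset(0,\infty)$. Let $f$ be a square integrable holomorphic $n$-form on $D_{t_1}$ with $A:=|I|^{-1}\int_{\{-\Psi\in I\}}|f|^2e^{-w}<\infty$. For every smooth, positive, decreasing and integrable function $b$ on $(0,\infty)$, there is a holomorphic $n$-form $F$ on $D$ such that
$$\int_D|F-\theta_I(\Psi)f|^2e^{-w}\,b(\min\{-\Psi,t_2\})\le A\int_0^{t_2}b(t)dt.$$
\end{Lemma}

We also need an elementary bound. Given a plurisubharmonic function $w$, a compact set $L$ and $s>0$, every holomorphic $n$-form $F$ on $D$ satisfies
\begin{equation}\label{eq:max}
\int_L|F|^2\le C\int_{\{\Psi>-s\}}|F|^2e^{-\max\{w,0\}},
\end{equation}
with $C$ independent of $F$. Indeed, take an open set $O\Subset D$ containing $L\cup\overline{D_{s/2}}$. The mean value inequality controls $F$ on $\partial O$. Now apply the maximum principle to $\sigma F$, for finitely many holomorphic sections $\sigma$ of $K_D^{-1}$ without common zeros on $L$.

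\begin{Proposition}\label{prop:ext}
Let $w$ be plurisubharmonic on $D$, let $0<s<S<\infty$, and let $E\subset(s,S)$ be a Borel set with $|E|>0$. Let $f$ be a square integrable holomorphic $n$-form on $D_s$ with $A:=|E|^{-1}\int_{\{-\Psi\in E\}}|f|^2e^{-w}<\infty$. Then there is a holomorphic $n$-form $F$ on $D$ such that
$$\int_{D_S}|F-f|^2e^{-w}\le AS\quad\text{and}\quad\int_{\{\Psi>-\epsilon\}}|F|^2e^{-w}\le A\epsilon\quad\text{for all }\epsilon\in(0,s].$$
\end{Proposition}

\begin{proof}
First let $E=(t_1,t_2)$ be an interval. Choose a dense sequence $\epsilon_1=s,\epsilon_2,\dots$ in $(0,s]$, and put
$$q_0(F):=\frac1{t_2}\int_D|F-\theta_E(\Psi)f|^2e^{-w},\qquad q_i(F):=\frac1{\epsilon_i}\int_{\{\Psi>-\epsilon_i\}}|F|^2e^{-w}\quad(i\ge1).$$
Since $\theta_E(\Psi)=0$ on $\{\Psi>-s\}$, these are finite convex functions on the convex set $\mathcal C$ of holomorphic $n$-forms with $q_0<\infty$.

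Let $\lambda_0,\dots,\lambda_k\ge0$ have sum $1$. On $(0,t_2]$, the step function
$$\lambda_0t_2^{-1}+\sum_{i=1}^k\lambda_i\epsilon_i^{-1}\mathbf 1_{(0,\epsilon_i)}$$
is decreasing and has integral $1$. Apply Lemma \ref{lem:GM} to majorants $b$ of this function with $\int_0^{t_2}b$ close to $1$. We find that $\mathcal C\neq\emptyset$ and $\inf_{\mathcal C}\sum\lambda_iq_i\le A$. Consequently no hyperplane separates the convex sets
$$\bigcup_{F\in\mathcal C}\{x\in\mathbb R^{k+1}:x_i\ge q_i(F)\text{ for all }i\}\quad\text{and}\quad\{x\in\mathbb R^{k+1}:x_i<A+1/k\text{ for all }i\}.$$
So they meet, and some $F_k\in\mathcal C$ has $q_i(F_k)<A+1/k$ for $0\le i\le k$. By \eqref{eq:max}, a subsequence of $(F_k)$ converges locally uniformly to a form $F$. Fatou's lemma gives $q_i(F)\le A$ for all $i$, which implies both estimates.

For general $E$, put $w_m:=\max\{w,-m\}$. The measure $\nu_m(Y):=\int_{\{-\Psi\in Y\}}|f|^2e^{-w_m}$ on $(s,S)$ is finite, and $\nu_m(E)\le A|E|$. By outer regularity, some open set $O$ with $E\subset O\subset(s,S)$ satisfies $\nu_m(O)\le(A+1/m)|O|$. One of its component intervals satisfies the same inequality. Apply the first case to this interval and to $w_m$. By \eqref{eq:max} the resulting forms have a locally uniformly convergent subsequence, and Fatou's lemma finishes the proof.
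\end{proof}

\begin{Corollary}\label{cor:shell}
$(1)$ If $s>0$ and $f$ is a square integrable holomorphic $n$-form on $D_s$ with $f(z_0)=1$, then $\mu_f\ge N\,dt$ as Borel measures on $(s,\infty)$.

$(2)$ For every $S>0$ there is a constant $C$ such that $\int_{D_S}|f|^2\le C\int_D|f|^2\rho$ for all holomorphic $n$-forms $f$ on $D$.
\end{Corollary}

\begin{proof}
For $(1)$, it suffices to consider a bounded set $E$ with $|E|>0$ and $\mu_f(E)<\infty$. Use Proposition \ref{prop:ext} with $w=\Phi$. Since $e^{-\Phi}$ is not integrable near $z_0\in D_S$, we have $F(z_0)=1$. Then \eqref{eq:N} gives $N\le\mu_f(E)/|E|$.

For $(2)$, choose $E\subset(S/2,S)$ of positive measure on which $a$ is bounded away from zero. Then $\rho=e^{-\Phi}a(-\Psi)$ is bounded away from zero on $\{-\Psi\in E\}\Subset D$. Use Proposition \ref{prop:ext} with $w=0$, and bound $\int_{D_S}|F|^2$ by \eqref{eq:max}.
\end{proof}

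\subsection{Holomorphic vector fields}

A holomorphic $(n-1)$-form $U$ and a holomorphic section $\sigma$ of $K_D^{-1}$ define a holomorphic vector field $\sigma U$, which acts on functions by $(\sigma U)w=\sigma\cdot(\partial w\wedge U)$.

\begin{Lemma}\label{lem:flow}
Let $W$ be a holomorphic vector field on an open set $O\subset D$, with local flow $T_\tau$ in complex time.

$(1)$ If $w$ is plurisubharmonic on $O$ and $Ww=g$ is holomorphic, then for every $z\in O$ and small $\tau$,
$$w(T_\tau z)=w(z)+2\re\int_0^\tau g(T_\zeta z)d\zeta.$$

$(2)$ If $S\Subset O$ and $T_\tau(S)\subset S$ for all small $\tau$, then $W=0$ on $S$.
\end{Lemma}

\begin{proof}
For fixed $\tau$, the identity in $(1)$ holds for almost every $z$, because $w\in W^{1,1}_{loc}$. Both sides are plurisubharmonic in $z$, so it holds everywhere. In $(2)$, the orbit of a point of $S$ extends to a holomorphic map $\mathbb C\to D$ with relatively compact image. As $D$ is Stein, this map is constant by Liouville's theorem.
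\end{proof}

\begin{Lemma}\label{lem:stokes}
Let $U$ be a holomorphic $(n-1)$-form on $D$ with $dU=\partial\Phi\wedge U$. Let $\theta\in W^{1,1}(D)$ be real, bounded and compactly supported, and suppose that $\Phi$ is bounded on $\{\theta\ne0\}$. Then
$\int_Dh\,\overline{\partial\theta\wedge U}\,e^{-\Phi}=0$
for every holomorphic $n$-form $h$ on $D$.
\end{Lemma}

\begin{proof}
For large $m$ we have $\theta e^{-\Phi}=\theta e^{-\max\{\Phi,-m\}}\in W^{1,1}$. Since $d\theta=0$ almost everywhere on $\{\theta=0\}$, the product rule gives $\partial(\theta e^{-\Phi}U)=e^{-\Phi}\partial\theta\wedge U$. Apply Stokes' theorem to $\theta e^{-\Phi}U\wedge\bar h$.
\end{proof}

\subsection{A case of equality in H\"ormander's estimate}

In this subsection we assume that $0<N<\infty$, and that $F$ is a holomorphic $n$-form on $D$ with
\begin{equation}\label{eq:flat}
F(z_0)=1\quad\text{and}\quad\mu_F=N\,dt.
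\end{equation}
Let $s>0$, let $h$ be a square integrable holomorphic $n$-form on $D_s$, and let $E\subset(s,\infty)$ be a bounded Borel set with $\mu_h(E)<\infty$. By Corollary \ref{cor:shell}, $F$ minimizes $\mu_f(E)$ among the forms $f=F+\zeta(h-h(z_0)F)$, $\zeta\in\mathbb C$. Hence
\begin{equation}\label{eq:rep}
\int_{\{-\Psi\in E\}}h\bar Fe^{-\Phi}=N\,h(z_0)\,|E|.
\end{equation}

\begin{Proposition}\label{prop:U}
Under \eqref{eq:flat}, there is a holomorphic $(n-1)$-form $U$ on $D$ with
\begin{equation}\label{eq:U}
\partial\Psi\wedge U=F\quad\text{and}\quad dU=\partial\Phi\wedge U.
\end{equation}
If $D$ is a bounded domain in $\mathbb C^n$, then $\int_D|U|^2e^{-\Phi}(1-e^\Psi)^2<\infty$ for the Euclidean metric.
\end{Proposition}

\begin{proof}
We fix $t>0$ and first solve \eqref{eq:U} on the Stein open set $D_t$.

\emph{Step 1: the weight.} For $y<-t$, let $\kappa(y):=-2\log(1-e^{y+t})$. This function is convex and increasing, and
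$$(\kappa')^2e^{-\kappa}=4e^{2(y+t)},\qquad\kappa''e^{-\kappa}=2e^{y+t}.$$
Put $w:=\Phi+\kappa(\Psi)$ and $g:=\kappa'(\Psi)F$. By \eqref{eq:flat},
\begin{equation}\label{eq:2N}
\int_{D_t}|g|^2e^{-w}=2N=\int_{D_t}\kappa''(\Psi)|F|^2e^{-w}.
\end{equation}
A holomorphic $n$-form $h\in L^2(D_t,e^{-w})$ vanishes at $z_0$, and \eqref{eq:rep} applies to it for every $s>t$. Therefore $g$ is orthogonal to all such $h$ in $L^2(D_t,e^{-w})$.

\emph{Step 2: regularization.} Exhaust $D_t$ by smoothly bounded strongly pseudoconvex open sets $\Omega_j\Subset D_t$. Choose smooth plurisubharmonic functions $\Phi_j\downarrow\Phi$ and $\Psi_j\downarrow\Psi$ on $D$ (see \cite{FN}). Put $w_j:=\Phi_j+\kappa(\Psi_j)$ and $g_j:=\kappa'(\Psi_j)F$, and let $\|\cdot\|_j$ be the norm of $L^2(\Omega_j,e^{-w_j})$. Keeping $\Phi_j$ and $\Omega_j$ fixed and replacing $(\Psi_j)$ by a subsequence, we can arrange that $\Psi_j<-t$ on $\overline{\Omega_j}$ and
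\begin{equation}\label{eq:Ej}
\|g_j\|_j^2\le2N+\frac1j,\qquad\int_{\Omega_j}\kappa''(\Psi_j)|F|^2e^{-w_j}\le2N+\frac1j.
\end{equation}
This follows from \eqref{eq:2N}, the inequality $\Phi_j\ge\Phi$ and dominated convergence. The functions $w_j$ decrease to $w$, so they are locally uniformly bounded above.

The forms $\mathbf 1_{\Omega_j}g_je^{-w_j/2}$ converge to $ge^{-w/2}$ almost everywhere. By \eqref{eq:2N} and \eqref{eq:Ej}, they converge in $L^2(D_t)$. Let $h_j$ be the orthogonal projection of $g_j$ onto the holomorphic forms in $L^2(\Omega_j,e^{-w_j})$. Along a subsequence, $h_j$ converges locally uniformly to a holomorphic form $h\in L^2(D_t,e^{-w})$, and $\mathbf 1_{\Omega_j}h_je^{-w_j/2}\to he^{-w/2}$ weakly. By Step 1,
$$\|h_j\|_j^2=\langle g_j,h_j\rangle_j\to\int_{D_t}g\bar he^{-w}=0.$$
Thus $u_j:=g_j-h_j$ tends to $g$ almost everywhere, and $\|u_j\|_j^2\to2N$.

\emph{Step 3: the limit.} Fix a K\"ahler metric $i\partial\bar\partial\eta$ on $D$. By H\"ormander's theorem \cite{Hor65} with the weight $w_j+\eta$, the $\bar\partial$-equation for closed $(n,1)$-forms is solvable in $L^2(\Omega_j,e^{-w_j})$, with a bound $C$ depending only on the oscillation of $\eta$ on $D_t$. As $u_j$ is orthogonal to $\ker\bar\partial$, there is an $(n,1)$-form $\alpha_j$ in the domain of $\bar\partial^*$ with
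$$\bar\partial\alpha_j=0,\qquad\bar\partial^*\alpha_j=u_j,\qquad\|\alpha_j\|_j\le C\|u_j\|_j.$$
Define the $(n-1,0)$-form $\gamma_j$ by requiring $\langle\bar\beta\wedge f,\alpha_j\rangle=\langle f,\beta\wedge\gamma_j\rangle$ pointwise, for all $(1,0)$-forms $\beta$ and $(n,0)$-forms $f$. Then $|\gamma_j|=|\alpha_j|$ and
\begin{equation}\label{eq:adj}
u_j=-\partial\gamma_j+\big(\partial\Phi_j+\kappa'(\Psi_j)\partial\Psi_j\big)\wedge\gamma_j.
\end{equation}
We have $i\partial\bar\partial w_j\ge\kappa''(\Psi_j)\,i\partial\Psi_j\wedge\bar\partial\Psi_j$. The Morrey--Kohn--H\"ormander inequality for $(n,1)$-forms (see \cite{Hor65,Siu}), with its gradient term retained, therefore gives
$$\|\bar\partial\gamma_j\|_j^2+\int_{\Omega_j}\kappa''(\Psi_j)|\partial\Psi_j\wedge\gamma_j|^2e^{-w_j}\le\|u_j\|_j^2.$$
On the other hand,
$$\|u_j\|_j^2=\langle\bar\partial g_j,\alpha_j\rangle_j=\int_{\Omega_j}\kappa''(\Psi_j)F\,\overline{\partial\Psi_j\wedge\gamma_j}\,e^{-w_j}.$$
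Expanding the square and using \eqref{eq:Ej}, we obtain
\begin{equation}\label{eq:defect}
\|\bar\partial\gamma_j\|_j^2+2\int_{\Omega_j}|F-\partial\Psi_j\wedge\gamma_j|^2e^{\Psi_j+t-\Phi_j}\le2N+\frac1j-\|u_j\|_j^2\to0.
\end{equation}

So $\gamma_j$ is bounded in $L^2_{loc}$ and $\bar\partial\gamma_j\to0$ in $L^2_{loc}$. By the interior elliptic estimate and Rellich's theorem, a subsequence converges in $W^{1,2}_{loc}(D_t)$ to a holomorphic form $U_t$. Moreover $\Psi_j\to\Psi$ and $\Phi_j\to\Phi$ in $W^{1,1}_{loc}$ (see \cite[Section 4.1]{Hor94}). Along a further subsequence, all these sequences converge almost everywhere together with their first derivatives. Now \eqref{eq:defect} and Fatou's lemma give $\partial\Psi\wedge U_t=F$. Passing to the limit in \eqref{eq:adj} gives
$$\kappa'(\Psi)F=-dU_t+\partial\Phi\wedge U_t+\kappa'(\Psi)F.$$
Hence $U_t$ solves \eqref{eq:U} on $D_t$. By Fatou's lemma,
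\begin{equation}\label{eq:Ut}
\int_{D_t}|U_t|^2e^{-\Phi}(1-e^{\Psi+t})^2\le2NC^2.
\end{equation}

\emph{Step 4: gluing.} Fix $s>0$, and let $t'<t$ be so small that $\overline{D_s}\subset D_t$. Each vector field $\sigma(U_t-U_{t'})$ annihilates $\Psi$ on $D_t$, so it vanishes on $D_s$ by Lemma \ref{lem:flow}. Thus $U_t|_{D_s}$ is independent of $t$ for small $t$, and this defines $U$ on $D$. If $D\Subset\mathbb C^n$, take $\eta=|z|^2$. Then $C$ is independent of $t$, and we let $t\to0$ in \eqref{eq:Ut}.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:one}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The inequality, the necessity of the conditions and their sufficiency are treated in turn.

\emph{Step 1: the inequality.} Let $f$ be a holomorphic $n$-form on $D$ with $f(z_0)=1$. It is square integrable on each $D_s$, so Corollary \ref{cor:shell} gives $\mu_f\ge N\,dt$ on $(0,\infty)$. Hence
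\begin{equation}\label{eq:step1}
\int_D|f|^2\rho=\int_0^\infty a\,d\mu_f\ge N\int_0^\infty a(t)dt.
\end{equation}
Taking the infimum over $f$ gives \eqref{eq:main}.

\emph{Step 2: necessity.} By Corollary \ref{cor:shell}$(2)$, Montel's theorem and Fatou's lemma, the infimum defining $B_\rho(z_0)$ is positive and is attained by some $F$. Suppose that \eqref{eq:main} is an equality. Then $0<N<\infty$, and \eqref{eq:step1} is an equality for $F$. Since $a>0$, this forces \eqref{eq:flat}. Proposition \ref{prop:U} now gives condition $(2)$.

To prove $(1)$, let $L(w)$ be the set of points near which a function $w$ is unbounded. The sets $L(\Psi)$ and $L(\Phi)$ are compact by hypothesis. By \eqref{eq:U} and Lemma \ref{lem:flow}$(1)$, they are invariant under the flow of every $\sigma U$. By Lemma \ref{lem:flow}$(2)$,
$$L(\Psi)\cup L(\Phi)\subset\{U=0\}.$$
On $\{F\ne0\}$, the vector field $V=U/F$ satisfies $V\Psi=1$, so $\Psi=-\infty$ at its zeros by Lemma \ref{lem:flow}$(1)$. An irreducible component of $\{U=0\}$ through $z_0$ thus has a dense subset in $\{\Psi=-\infty\}\Subset D$. It is compact, hence a point. So there is a coordinate ball $Q$ centered at $z_0$ such that $z_0$ is the only zero of $U$ in $\overline Q$.

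As $\Psi$ is bounded on $\partial Q$, we can fix $t>0$ with $D_t\cap\partial Q=\emptyset$. Apply \eqref{eq:rep} to the form which equals $0$ on $D_t\cap Q$ and $F$ on $D_t\setminus\overline Q$. It shows that the open set $D_t\setminus\overline Q$ has measure zero. Hence $D_t\subset Q$, and $L(\Psi)=\{z_0\}$.

Suppose that the compact set $L':=L(\Phi)\setminus\{z_0\}$ is not empty. Choose $s>0$ with $\overline Q\cup L'\subset D_s$, an open set $O$ with $L'\subset O\Subset D_s\setminus\overline Q$, and $k>0$ with $\Phi>-k$ near $\partial O$. Put
$$\theta':=\mathbf 1_O\,\theta_{(k,k+1)}(\Phi),\qquad\theta:=\theta_{(s/2,s)}(\Psi)-\theta_{(t,t+1)}(\Psi)-\theta'.$$
The function $\theta$ vanishes near $z_0$ and on $O\cap\{\Phi\le-k-1\}$, so Lemma \ref{lem:stokes} applies to it. We take $h=dU$. The function $\Phi$ is bounded on $\{s/2<-\Psi<s\}$ and on $\{t<-\Psi<t+1\}$. By \eqref{eq:U} and \eqref{eq:rep}, the first two terms of $\theta$ therefore contribute $-Nh(z_0)$ and $Nh(z_0)$. What remains is
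$$\int_{O\cap\{k<-\Phi<k+1\}}|dU|^2e^{-\Phi}=0.$$
The domain of integration has positive measure, since otherwise the nonconstant function $\theta'\in W^{1,1}(D)$ would have zero gradient. Hence $dU\equiv0$, and every $\sigma U$ annihilates $\Phi$. By Lemma \ref{lem:flow}, $U$ vanishes on the nonempty open set $O\cap\{\Phi<-k\}\Subset O$. This contradicts $F\not\equiv0$. So $L(\Phi)=\{z_0\}$, and $(1)$ holds.

\emph{Step 3: sufficiency.} Assume $(1)$ and $(2)$, and normalize $F(z_0)=1$. For a holomorphic $n$-form $h$ on $D$ and an open interval $I\Subset(0,\infty)$, put
\begin{equation}\label{eq:R}
R(h):=\frac1{|I|}\int_{\{-\Psi\in I\}}h\bar Fe^{-\Phi}.
\end{equation}
Lemma \ref{lem:stokes} with $\theta=\theta_I(\Psi)-\theta_{I'}(\Psi)$ shows that $R(h)$ does not depend on $I$. In particular $\mu_F=M\,dt$, where $M:=R(F)\in(0,\infty)$.

By $(1)$, the sets $D_t$ shrink to $z_0$ as $t\to\infty$, and $h/F$ is continuous at $z_0$. Taking $I=(t,t+1)$ and letting $t\to\infty$, we find $R(h)=Mh(z_0)$. If $h(z_0)=1$, the Cauchy--Schwarz inequality then gives $\mu_h(I)\ge M|I|$ for all $I$, with equality for $h=F$. So $N=M$ by \eqref{eq:N}, and $F$ gives equality in \eqref{eq:step1}. Hence \eqref{eq:main} is an equality.
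\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:one}]
Assume conditions $(1)$ and $(2)$ of Theorem \ref{thm:main}. Here $U$ is a function, and $dU=U\partial\Phi$ means that $\Phi-\log|U|^2$ is constant. We rescale $U$ so that $\Phi=\log|U|^2$. By $(1)$, $U$ has no zeros on $D\setminus\{z_0\}$. So $2\partial\psi=F/U$ is holomorphic there, and $\psi$ is harmonic there. Since $\psi$ is subharmonic, $\psi(z_0)=-\infty$ and $\psi$ tends to $0$ at the ideal boundary, we get $\psi=p_0G_D(\cdot,z_0)$ with $p_0>0$. As $F(z_0)\ne0$, the zero of $U$ at $z_0$ is simple. Hence $u:=\log|U|-G_D(\cdot,z_0)$ is harmonic and $\chi_u\chi_{z_0}=1$, which is \eqref{eq:GY}.

Conversely, \eqref{eq:GY} provides a single-valued holomorphic function $U$ with $\log|U|=G_D(\cdot,z_0)+u$, and then $(1)$ and $(2)$ hold. Finally, the functions $\varphi$ and $\psi$ described before Theorem \ref{thm:GY} satisfy the hypotheses of Theorem \ref{thm:main}, and the two definitions of $K_{\varphi,\psi}$ agree by Remark \ref{rem:hardy}.
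\end{proof}

\section{Proofs of Theorem \ref{thm:app} and Remark \ref{rem:example}}\label{sec:app}

Now $\varphi=0$, $c=1$ and $\Phi=\Psi=2nG$, and we may assume $z_0=0$. Contraction with $dz_1\wedge\dots\wedge dz_n$ identifies vector fields with $(n-1)$-forms, and \eqref{eq:U} becomes
\begin{equation}\label{eq:div}
U\Psi=F=\dv U.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:app}]
\emph{Step 1: $(1)$--$(3)$ are equivalent and follow from $(4)$.} Theorem \ref{thm:main} gives $(1)\Rightarrow(3)$. Assume $(3)$, and define $F$ by \eqref{eq:div}. Then $F\not\equiv0$, since otherwise $U\equiv0$ by Lemma \ref{lem:flow}. As after \eqref{eq:R}, Lemma \ref{lem:stokes} shows that $\mu_F=M\,dt$ with $M>0$. So $|F|^2|z|^{-2n}$ is not integrable near $0$, that is, $F(0)\ne0$. Theorem \ref{thm:main} now gives $(1)$.

For $(2)$, we use that $e^t\operatorname{Vol}(D_t)\to V_0$ as $t\to\infty$ on bounded hyperconvex domains (see \cite{BZ}). If $(1)$ holds, then \eqref{eq:flat} gives $\int_{D_t}|F|^2=Ne^{-t}$. Letting $t\to\infty$, we get $V_0=N=1/B(0)$.

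Conversely, assume $(2)$, and let $m(t)$ be the minimum of $\int_{D_t}|f|^2$ over $f\in\mathcal O(D_t)$ with $f(0)=1$. By \cite[Theorems 1.1 and 1.3]{GM}, $m$ is a concave function of $e^{-t}$, and if it is linear, then a single $F\in\mathcal O(D)$ is the minimizer for all $t\ge0$. By concavity $e^tm(t)$ is increasing. Its value at $0$ is $V_0$, and its limit is at most $V_0$ because $m(t)\le\operatorname{Vol}(D_t)$. So $m(t)=V_0e^{-t}$, and the common minimizer satisfies $\int_{D_t}h\bar F=V_0e^{-t}h(0)$ for all $h\in\mathcal O(D)$ and $t>0$. The averages \eqref{eq:R} therefore equal $V_0h(0)$. As before, the Cauchy--Schwarz inequality gives $N=V_0$, which is $(1)$.

The Green function of a pseudoconvex balanced domain with pole at $0$ is the logarithm of its Minkowski functional. So the $(n-1)$-form associated with $\sum z_j\partial/\partial z_j$ satisfies $dU=2n\,\partial G\wedge U$. This equation is invariant under biholomorphisms, and hence $(4)\Rightarrow(3)$.

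For the rest of the proof we assume $(1)$. Then $F=B(\cdot,0)/B(0)$ satisfies \eqref{eq:flat}, and we take $U$ from Proposition \ref{prop:U}. If $F$ has no zeros, $U/F$ is holomorphic. In Steps 2 and 3 we show that it is also holomorphic when $D$ is smooth and strongly pseudoconvex.

\emph{Step 2: $U$ vanishes on $\{F=0\}$.} On such a domain, $F$ is smooth on $\overline D$ by \cite{Ker}, and $G\in C^{1,1}(\overline D\setminus\{0\})$ by \cite{BGuan,Blo00}. Let $r$ be a smooth strictly plurisubharmonic defining function, and put $\delta:=-r$. Near $\partial D$ we have $\Psi=\lambda r$, where $\lambda$ is Lipschitz and, by Hopf's lemma, bounded away from zero. Hence \eqref{eq:div} gives
\begin{equation}\label{eq:Ur}
|Ur-F/\lambda|\le C\delta|U|\quad\text{near }\partial D.
\end{equation}
Proposition \ref{prop:U} gives $\int_D|U|^2\delta^2<\infty$. So $|U|\le C\delta^{-n-1}$ by the mean value inequality.

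Let $p$ be close to $\partial D$, and write $\delta=\delta(p)$ and $\ell=\epsilon_0\sqrt\delta$. Subscripts on $r$ denote complex derivatives. Put
$$Q_p:=\Big\{p+X:\sum r_j(p)X_j=0,\ |X|\le\ell\Big\}.$$
If $\epsilon_0>0$ is small enough, independently of $p$, then $\delta/2\le-r\le2\delta$ on $Q_p$. Let $M_U$ and $M_F$ be the maxima of $|U|$ and $|F|$ on $Q_p$. For a unit vector $X$ with $\sum r_j(p)X_j=0$, let $J$ be the mean value of $\zeta\cdot(Ur)(p+\zeta X)$ over the circle $|\zeta|=\ell$. On this circle,
$$r_j(p+\zeta X)=r_j(p)+\zeta\sum_kr_{jk}(p)X_k+\bar\zeta\sum_kr_{j\bar k}(p)\overline{X_k}+O(\delta).$$
Since $U$ is holomorphic, it follows that
$$J=\ell^2\sum_{j,k}r_{j\bar k}(p)U_j(p)\overline{X_k}+O(\ell\delta M_U).$$
By \eqref{eq:Ur}, we also have $Ur=F/\lambda(p)+O(\sqrt\delta M_F+\delta M_U)$ on $Q_p$. Since $F$ is holomorphic, $J=O(\ell\sqrt\delta M_F+\ell\delta M_U)$. Comparing the two expressions, we get
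$$\Big|\sum_{j,k}r_{j\bar k}(p)U_j(p)\overline{X_k}\Big|\le C(M_F+\sqrt\delta M_U).$$
By \eqref{eq:Ur}, the normal component of $U(p)$ obeys the same bound. Take $X$ in the direction of the complex tangential component of $U(p)$. As the Levi form is uniformly positive, we conclude that
\begin{equation}\label{eq:boot}
|U(p)|\le C(M_F+\sqrt\delta M_U).
\end{equation}

The function $F$ is bounded. So \eqref{eq:boot} improves a bound $|U|=O(\delta^{-k})$ to $|U|=O(1+\delta^{1/2-k})$, and after finitely many steps $U$ is bounded. If $F(p)=0$, then $M_F=O(\sqrt\delta)$, and \eqref{eq:boot} gives $|U(p)|=O(\sqrt\delta)$. Thus $U$ tends to $0$ at $\partial D$ along $\{F=0\}$. The components of this set have dimension $n-1\ge1$, so $U$ vanishes on them by the maximum principle.

\emph{Step 3: $U/F$ is holomorphic.} Let $Y$ be an irreducible component of $\{F=0\}$. Let $k$ be the least order of vanishing of the $U_j$ along $Y$, so that $k\ge1$ by Step 2. Suppose that $F$ vanishes along $Y$ to an order greater than $k$. Near a generic point of $Y$, write $Y=\{y=0\}$ with $dy\neq0$, and $U=y^kW'$. Then
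$$F=\dv U=ky^{k-1}W'y+y^k\dv W'.$$
Hence $W'y=0$ on $Y$, that is, $W'$ is tangent to $Y$.

By Cartan's Theorem A, there is a meromorphic function $\sigma$ on $D$ with polar divisor $kY$. The vector field $W:=\sigma U$ is holomorphic on $D$, is tangent to $Y$, and does not vanish identically on $Y$. The function $W\Psi=\sigma F$ is holomorphic and vanishes on $Y$. By Lemma \ref{lem:flow}$(1)$, the flow of $W$ preserves each set $Y\cap D_t$. So $W=0$ on $Y$ by Lemma \ref{lem:flow}$(2)$, a contradiction. Therefore $U/F$ has no polar divisor, and it is holomorphic.

\emph{Step 4: linearization} (compare \cite[Section 4]{Wang}). Let $T_\tau$ be the flow of $Z:=nU/F$. Since $ZG=1/2$, we have $G(T_\tau z)=G(z)+\re\tau$. Thus $Z(0)=0$, the point $T_\tau z$ is defined whenever $\re\tau<-G(z)$, and
$$|T_\tau z|\le Ce^{\re\tau}|z|.$$
Differentiating at $z=0$, we see that the entire matrix function $e^{\tau(Z'(0)-\mathrm{Id})}$ is bounded. So $Z(z)=z+O(|z|^2)$, and
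$$\frac d{ds}\big(e^sT_{-s}z\big)=O(e^{-s})\quad\text{uniformly on $D$ as }s\to\infty.$$
Hence the injective maps $e^sT_{-s}$ converge to a holomorphic map $H:D\to\mathbb C^n$ with $H(0)=0$ and $H'(0)=\mathrm{Id}$. By Hurwitz's theorem, $H$ is injective. Since $T_\tau z=e^\tau z+O(|z|^2)$, we have $H\circ T_\tau=e^\tau H$ for $\re\tau\le0$. So $H(D)$ is balanced, and $(4)$ holds.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem:example}]
Let $\Omega\ni0$ be a multiply connected planar region bounded by finitely many analytic Jordan curves. Put $g:=G_\Omega(\cdot,0)$ and $v:=\log|z_1|-g$, which is harmonic near $\overline\Omega$. Define
$$P:=e^{2g(z_1)}+e^{2v(z_1)}|z_2|^2+\sum_{j\ge3}|z_j|^2,\qquad D:=\{z\in\Omega\times\mathbb C^{n-1}:P<1\}.$$
The function $P$ is real-analytic near $\overline D$, and $dP\ne0$ on $\partial D$. The function $\frac12\log P$ is a negative plurisubharmonic exhaustion of $D$ with a logarithmic pole at $0$. Away from $0$, it is locally of the form $\log|\Theta|$ for a holomorphic map $\Theta$ into $\mathbb C^n\setminus\{0\}$, so it is maximal there. Hence $G=\frac12\log P$ (see \cite{Dem}).

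The function $q:=2z_1\,\partial g/\partial z_1$ is holomorphic on $\Omega$, and $2z_1\,\partial v/\partial z_1=1-q$. The vector field
$$U:=z_1\frac\partial{\partial z_1}+(2q-1)z_2\frac\partial{\partial z_2}+q\sum_{j\ge3}z_j\frac\partial{\partial z_j}$$
satisfies $UP=qP$, and so $2n\,UG=nq=\dv U$. Thus statement $(3)$ of Theorem \ref{thm:app} holds. But $D$ retracts onto $\Omega\times\{0\}$, so it is not simply connected, and statement $(4)$ fails.
\end{proof}

\end{document}
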